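# A short proof of the optimal sample complexity of learning sums of independent integer random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Kane and Stewart showed that a sum of independent random variables on $\{0,\dots,k-1\}$ can be learned from $\tilde O(k/\varepsilon^2)$ samples in time $\tilde O(k^3/\varepsilon^2)$. They also showed that the optimal sample size is $\Theta(k\varepsilon^{-2}\sqrt{\log(1/\varepsilon)})$ when $\varepsilon\le 1/\mathrm{poly}(k)$. We give short elementary proofs of both results. Our sample-optimal learner runs in time $\tilde O(k^3/\varepsilon^2)$ instead of time exponential in $k$, and our lower bound needs no relation between $\varepsilon$ and $k$.

## 1. Introduction

For $k\ge2$, let $\mathcal S_{n,k}$ be the set of laws of $X=X_1+\dots+X_n$, where the $X_j$ are independent and take values in $\{0,\dots,k-1\}$. An algorithm *learns* $\mathcal S_{n,k}$ if, given samples from any $P\in\mathcal S_{n,k}$, it outputs with probability at least $2/3$ a succinct description of a function $H$ with $\frac12\|H-P\|_1\le\varepsilon$. As in [DKS], arithmetic on machine words has unit cost.

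### Previous results

Daskalakis, Diakonikolas and Servedio [DDS] showed that $\tilde O(\varepsilon^{-2})$ samples suffice for $k=2$. Daskalakis, Diakonikolas, O'Donnell, Servedio and Tan [DDOST] obtained $\mathrm{poly}(k/\varepsilon)$ samples and time for general $k$. The best known results are Theorems 1.1–1.3 of Diakonikolas, Kane and Stewart [DKS]:

* **(A)** $O(k\varepsilon^{-2}\log^2(k/\varepsilon))$ samples and time $\tilde O(k^3/\varepsilon^2)$ suffice.
* **(B)** For $\varepsilon\le1/\mathrm{poly}(k)$, the optimal sample size is $\Theta(k\varepsilon^{-2}\sqrt{\log(1/\varepsilon)})$. Their algorithm for this bound takes time exponential in $k$.
* **(C)** For $k=2$, the optimal sample size is attained in time linear in the sample size.

Later work reuses their Fourier lemma for testing [CDS] or treats other supports [DLS, KSZ]. I know of no other proof of (A) or (B).

### What is new

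**Theorem 1.** For all $n$, all $k\ge2$ and all $0<\varepsilon\le1/2$, the class $\mathcal S_{n,k}$ can be learned from $O(k\varepsilon^{-2}\sqrt{\log(k/\varepsilon)})$ samples in time $\tilde O(k^3/\varepsilon^2)$. For $k=2$, the time is linear in the sample size.

**Theorem 2.** There are absolute constants $c,\varepsilon_0,n_0>0$ such that, for all $k\ge2$, $n\ge n_0$ and $\varepsilon\le\varepsilon_0$, learning $\mathcal S_{n,k}$ requires at least $c\,k\varepsilon^{-2}\sqrt{\min\{n,\log(1/\varepsilon)\}}$ samples.

These theorems contain (A) and (C). They give (B) whenever $\varepsilon\le k^{-\gamma}$ for any fixed $\gamma>0$. The covering results of [DKS] are neither used nor reproved.

The main contribution is the simpler proof, which rests on three changes.

1. **A weight replaces the smooth cutoff.** We estimate $(1+i(x-a)/s)P(x)$ in $\ell^2$ and then divide by the weight. One use of Cauchy–Schwarz replaces the Gaussian–sinc kernels and blockwise variance estimates of [DKS].
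2. **One integer replaces the search for the spectrum.** At frequency $\xi$ we use a threshold proportional to the distance from $q\xi$ to $\mathbb Z$. By averaging, some $q<k$ works. This replaces choosing a dyadic scale, enumerating $2^{O(k)}$ envelopes and locating their peaks.
3. **Linearization replaces topology.** The lower bound in [DKS] shows that $\mathcal S_{n,k}$ contains a ball, using complex root estimates, the inverse function theorem and connectedness. It then needs pointwise lower bounds on probabilities. We write the hard instances down by Lagrange interpolation and observe that the second-order error is harmless.

**Credit.** Thresholding the empirical Fourier transform near rationals of small denominator comes from [DKS]. So does the use of equally spaced Bernoulli parameters and the roots of their generating functions. The symmetrization in Lemma 3 is classical [Es] and is also used in [DKS]. The weighted Cauchy–Schwarz step is the one behind Carlson's inequality [Ca]. Inequality (6) is a standard thresholding bound in the spirit of [DJ]. Candidates are selected by the minimum-distance method [DL], in the form of [MS]. Everything is proved below, apart from textbook inequalities.

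**Notation.** Logarithms are natural, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. The symbol $\lesssim$ hides absolute constants, and $\tilde O$ hides powers of $\log(k/\varepsilon)$.

## 2. The upper bound

It suffices to achieve error $O(\varepsilon)$. Let $N\ge4k$ be the size of the main sample, and put $L=\log N$.

### 2.1 Setup

Let $X\sim P$ have mean $\mu$ and variance $\sigma^2$. Independence gives $\mathbb E(X-\mu)^4\le3\sigma^4+k^2\sigma^2$.

Let $a$ be one preliminary sample. Let $s^2$ be $k^2$ plus the average of $(X-X')^2/2$ over a large constant number of preliminary sample pairs. By Chebyshev's inequality, with probability at least $0.98$,
$$|a-\mu|\le10\sigma,\qquad \tfrac12(\sigma^2+k^2)\le s^2\le2(\sigma^2+k^2).\tag{1}$$
Fix such $a$ and $s$.

Let $I$ be the set of integers within $C_0(s\sqrt L+kL)$ of $a$. Bernstein's inequality states that $\Pr(|X-\mu|\ge t)\le2e^{-t^2/(2\sigma^2+kt)}$. Hence $\Pr(X\notin I)\le1/N$ for a large constant $C_0$. Put $M=|I|\ge s$ and $G=\{0,\frac1M,\dots,\frac{M-1}M\}\subset\mathbb R/\mathbb Z$.

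For $1\le q<k$ and $\xi\in G$, define
$$\delta=\frac{k\sqrt L}{s},\qquad t_q(\xi)=\frac{\|q\xi\|}{\delta},\qquad \omega_q(\xi)=\frac1{1+t_q(\xi)^2},\qquad S=\{\xi:\min_q t_q(\xi)\le1\}.$$

Comparison with an integral gives $\sum_{l\in\mathbb Z}(1+l^2/b^2)^{-1}\le1+\pi b$ for $b>0$. As $\xi$ runs over $G$, the point $q\xi$ visits each multiple of $g/M$ exactly $g$ times, where $g=\gcd(q,M)<k\le M\delta$. Therefore
$$\sum_{\xi\in G}\omega_q(\xi)\le\min\{M,\ g+\pi M\delta\}\lesssim M\min\{1,\delta\}\lesssim kL.\tag{2}$$
In particular, $|S|\le2\sum_q\sum_\xi\omega_q\lesssim k^2L$. We can list $S$ in time $\tilde O(k^2)$ by scanning around the fractions with denominator less than $k$.

Let $w$ be either of the weights
$$w(x)=1\qquad\text{or}\qquad w(x)=1+i(x-a)/s.$$
In both cases $|w|\ge1$, and $\mathbb E|w(X)|^4\lesssim1$ by (1). Put
$$F(\xi)=\mathbb E[w(X)e(\xi X)].$$
Let $F_N(\xi)$ be the corresponding average over $N$ fresh samples, and let $Z=F_N-F$. Since $Z(\xi)$ is an average of independent centered variables with bounded fourth moments,
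$$\mathbb E|Z(\xi)|^2\lesssim N^{-1},\qquad \mathbb E|Z(\xi)|^4\lesssim N^{-2}.\tag{3}$$

### 2.2 Fourier decay

**Lemma 3.** There is a probability distribution on $q\in\{1,\dots,k-1\}$ such that, with $T(\xi)=\mathbb E_q\,t_q(\xi)^2$,
$$|F(\xi)|^2\lesssim N^{-2T(\xi)}\quad\text{for all }\xi.$$

*Proof.* Note that $LT=(s/k)^2\,\mathbb E_q\|q\xi\|^2$. If $\sigma\le k$, then $s\le 2k$ and $LT\le1$, so any distribution works. Assume $\sigma>k$.

Let $X_j$ have mean $\mu_j$ and variance $\sigma_j^2$. Put
$$\varphi_j=\mathbb E\,e(\xi X_j),\qquad \psi_j=1-|\varphi_j|^2,\qquad \psi=\sum_j\psi_j.$$
Then $|\mathbb E\,e(\xi X)|\le e^{-\psi/2}$ and $\prod_{l\ne j}|\varphi_l|\le e^{(1-\psi)/2}$. Since $\psi_j$ is the variance of $e(\xi X_j)$, Cauchy–Schwarz gives $|\mathbb E[(X_j-\mu_j)e(\xi X_j)]|\le\sigma_j\sqrt{\psi_j}$. Hence
$$|\mathbb E[(X-\mu)e(\xi X)]|\le e^{(1-\psi)/2}\sum_j\sigma_j\sqrt{\psi_j}\le\sigma\sqrt\psi\,e^{(1-\psi)/2}.$$
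By (1), for either weight, $|F|^2\lesssim(1+\psi)e^{-\psi}\lesssim e^{-\psi/2}$.

Let $Y_j=|X_j-X_j'|$, where $X_j'$ is an independent copy of $X_j$, and let $V=\sum_j\Pr(Y_j\ne0)$. Give $q$ the probability $V^{-1}\sum_j\Pr(Y_j=q)$. We have $k^2V\ge\sum_j\mathbb EY_j^2=2\sigma^2\ge s^2/2$. Since $1-\cos2\pi t\ge8\|t\|^2$,
$$\psi=\sum_j\mathbb E[1-\cos(2\pi\xi Y_j)]\ge8V\,\mathbb E_q\|q\xi\|^2\ge4LT.\qquad\blacksquare$$

This distribution is used only in the analysis. Put $\omega=\mathbb E_q\,\omega_q$. Then $\omega$ also satisfies the bounds in (2), and $\omega\ge1/(1+T)$ by Jensen's inequality.

Call $\xi$ *major* if $T(\xi)\le1$, and *minor* otherwise. For $T>1$ we have $N^{1-2T}\le e^{-T}\le1/(1+T)$. Thus
$$\xi\text{ major}\ \Rightarrow\ \xi\in S\text{ and }\omega(\xi)\ge\tfrac12;\qquad\quad \xi\text{ minor}\ \Rightarrow\ |F(\xi)|^2\lesssim\frac{\omega(\xi)}N.\tag{4}$$

### 2.3 The estimator

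Given thresholds $\tau(\xi)\ge0$, set $h(\xi)=F_N(\xi)$ if $\xi\in S$ and $|F_N(\xi)|>\tau(\xi)$. Set $h(\xi)=0$ otherwise. The estimate is
$$H(x)=\operatorname{Re}\Big[\frac1{M\,w(x)}\sum_{\xi\in G}h(\xi)e(-\xi x)\Big]\quad(x\in I),\qquad H=0\text{ outside }I.$$
It is described by $a$, $s$, $I$ and the $\tilde O(k^2)$ nonzero values of $h$.

**Inversion.** With $W=\sum_{x\in I}|w(x)|^{-2}$, we claim that
$$\|H-P\|_1^2\lesssim\frac WM\sum_{\xi\in G}|h(\xi)-F(\xi)|^2+\frac1N.\tag{5}$$
Indeed, $\frac1M\sum_\xi F(\xi)e(-\xi x)=\sum_{y\equiv x\ (\mathrm{mod}\ M)}w(y)P(y)$. If $h$ were equal to $F$, the $\ell^1$ error would therefore be at most $2\,\mathbb E[|w(X)|\mathbf 1_{X\notin I}]\lesssim N^{-1/2}$. By Cauchy–Schwarz and Parseval, replacing $F$ by $h$ changes $H$ in $\ell^1$ by at most $W^{1/2}(\frac1M\sum|h-F|^2)^{1/2}$. This proves (5).

**Thresholding.** At each $\xi\in S$,
$$|h-F|\le\begin{cases}\frac32\min\{|F|,\tau\}&\text{if }|Z|\le\tau/2,\\[2pt] 3|Z|&\text{otherwise.}\end{cases}\tag{6}$$
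Indeed, a discarded coefficient has error $|F|\le\tau+|Z|$. A retained coefficient has error $|Z|$, and if $|Z|\le\tau/2$ it satisfies $|F|>\tau/2\ge|Z|$.

Outside $S$, every frequency is minor and the error is $|F|$.

### 2.4 Proof of (A)

Statement (A) follows from Theorem 1, but it already has a direct proof at this point.

Take $w=1$, so that $W=M$, and take $\tau=C_1\sqrt{L/N}$ for a large constant $C_1$. By Hoeffding's inequality and a union bound, $|Z|\le\tau/2$ throughout $S$ with probability at least $0.99$. Then (4) and (6) give $|h-F|^2\lesssim\omega L/N$ on all of $G$. By (2) and (5),
$$\|H-P\|_1^2\lesssim kL^2/N.$$
So $N=\lceil k\varepsilon^{-2}\log^2(k/\varepsilon)\rceil$ suffices. The time is $\tilde O(N|S|)=\tilde O(k^3/\varepsilon^2)$. $\blacksquare$

### 2.5 The optimal sample size

Now take
$$w(x)=1+i(x-a)/s,\qquad N=\big\lceil k\varepsilon^{-2}\sqrt{\log(k/\varepsilon)}\big\rceil.$$
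Then $W\le1+\pi s$. For each $1\le q<k$, let $h_q$ and $H_q$ be the estimates obtained with the thresholds
$$\tau_q(\xi)=t_q(\xi)/\sqrt N.$$

**Some candidate is good.** By (3),
$$\mathbb E\big[|Z|^2\mathbf 1_{|Z|>\tau_q/2}\big]\le\min\big\{\mathbb E|Z|^2,\ 4\tau_q^{-2}\,\mathbb E|Z|^4\big\}\lesssim\omega_q/N.$$
So on $S$, inequality (6) gives
$$\mathbb E|h_q-F|^2\lesssim\min\{|F|^2,\ t_q^2/N\}+\omega_q/N.$$
Average this over $q$ and apply (4). At a major frequency, $\mathbb E_q\,t_q^2=T\le2\omega$. At a minor frequency, whether or not it lies in $S$, we have $|F|^2\lesssim\omega/N$. Hence $\mathbb E_q\mathbb E|h_q-F|^2\lesssim\omega/N$ on all of $G$. By (2) and (5),
$$\mathbb E\min_q\|H_q-P\|_1^2\lesssim\frac sM\cdot\frac{M\delta}N+\frac1N\lesssim\frac{k\sqrt L}N\lesssim\varepsilon^2.$$
By Markov's inequality, with probability at least $0.99$ some candidate has error $O(\varepsilon)$.

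**Selecting a candidate.** Let $f_{qr}=\operatorname{sign}(H_q-H_r)$, and write $\langle f,g\rangle=\sum_xf(x)g(x)$. By Hoeffding's inequality, $O(\varepsilon^{-2}\log k)=O(N)$ fresh samples give estimates $\Delta_{qr}$ of all the numbers $\langle H_q-P,f_{qr}\rangle$ to within $\varepsilon$, with probability at least $0.99$.

Output the candidate $H_q$ that minimizes $\Delta_q=\max_r\Delta_{qr}$. For every $r$,
$$\|H_q-H_r\|_1=\langle H_q-P,f_{qr}\rangle+\langle H_r-P,f_{rq}\rangle\le2\Delta_r+2\varepsilon\le2\|H_r-P\|_1+4\varepsilon.$$
Thus $\|H_q-P\|_1\le3\min_r\|H_r-P\|_1+4\varepsilon=O(\varepsilon)$. This proves the sample bound of Theorem 1, and with it the upper bound in (B). $\blacksquare$

### 2.6 Running time of the optimal learner

This subsection is not needed for (A) or (B).

Computing $F_N$ on $S$ and forming all the $h_q$ takes time $\tilde O(N|S|)=\tilde O(k^3/\varepsilon^2)$. It remains to carry out the selection without summing over $I$.

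By (3) and (4), $\mathbb E|F_N|^2\lesssim1/N$ at a minor frequency. By Markov's inequality, $h_q$ retains such a frequency with probability $O(\omega_q)$. By (2) and (4), there are $O(kL)$ major frequencies, and $\mathbb E|F_N|^2\lesssim1$ at each. So with probability at least $0.98$,
$$\sum_q|\operatorname{supp}h_q|\lesssim k^2L,\qquad \Phi:=\sum_{\xi\in S}|F_N(\xi)|^2\lesssim kL+|S|/N\lesssim kL.$$
Abort if these bounds fail. Otherwise, all the values $H_q(x)$ and $f_{qr}(x)$ at a given point $x$ can be computed in total time $\tilde O(k^2)$.

For $x$ uniform in $I$, the variable $MH_q(x)f_{qr}(x)$ has mean $\langle H_q,f_{qr}\rangle$. By Parseval, its second moment is at most $M\|H_q\|_2^2\le\Phi$. Take the median of $O(\log k)$ averages of $O(kL/\varepsilon^2)$ such variables, using the same points for all pairs $(q,r)$. With probability at least $0.99$, this estimates every $\langle H_q,f_{qr}\rangle$ to within $\varepsilon/2$. Estimating each $\langle P,f_{qr}\rangle$ to within $\varepsilon/2$ from the fresh samples then gives the $\Delta_{qr}$. The total time is $\tilde O(k^3/\varepsilon^2)$, and the failure probabilities sum to less than $1/3$.

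Rounding is harmless. Errors of $O(N^{-1/2})$ in $F_N$ preserve (3), and errors of $\varepsilon/M$ in the values of $H_q$ cost $\varepsilon$ in $\ell^1$. So $O(L)$ significant bits suffice once the phases $\xi x$ have been reduced modulo $1$ in integer arithmetic.

For $k=2$ there is only one candidate, and $S$ consists of $O(L)$ frequencies with representatives $|\xi|\le\delta$. For these, $x\mapsto w(x)e(\xi x)$ is $O(L^{3/2}/s)$-Lipschitz on $I$. Split $I$ into $O(N^{2/3})$ blocks of diameter $O(sL/N^{2/3})$, and move each sample in $I$ to the start of its block. This changes $F_N$ on $S$ by $O(L^{5/2}N^{-2/3})=O(N^{-1/2})$, which preserves (3) there. With probability at least $0.99$, at most $100$ samples lie outside $I$. So $F_N$ can be computed on $S$ from the block counts and these samples in total time $O(N)$. This completes the proof of Theorem 1. $\blacksquare$

*Remark.* As in [DKS], the output $H$ may take negative values. Its normalized positive part is a probability distribution within $2\|H-P\|_1$ of $P$ in $\ell^1$. Since $|H|\le\sqrt{|S|\Phi}/M$, this distribution can be sampled by rejection from the uniform distribution on $I$ in expected time $\mathrm{poly}(k,L)$.

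## 3. The lower bound

This section is independent of Section 2. Since summands may be identically zero, we may assume that $n$ is larger than a suitable constant and that $n\le\frac18\log(1/\varepsilon)$. We must show that $\Omega(k\sqrt n/\varepsilon^2)$ samples are needed.

Identify a finite sequence $f$ with the polynomial $\sum_xf[x]z^x$, so that convolution becomes multiplication. Write $\preceq$ for coefficientwise inequality, and $|f|$ for the polynomial with coefficients $|f[x]|$.

### 3.1 The hard instances

Let $m=\lfloor k/2\rfloor$. For $1\le j\le n$, define
$$u=\frac{1+z+\dots+z^{m-1}}m,\qquad U=1-\frac1n+\frac un,\qquad p_j=\frac{n+j}{4n},\qquad b_j(y)=1-p_j+p_jy.$$
Put $B=\prod_jb_j$ and $B_j=B/b_j$. Each $a_j=U\,b_j(z^m)$ is a distribution on $\{0,\dots,2m-1\}$. Since $p_j\in[\frac14,\frac12]$,
$$a_j\succeq\frac{(1+z^m)\,u}{4n}.\tag{7}$$
Our base distribution is $P_0=\prod_ja_j=U^nB(z^m)$.

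The distribution $Q=u\,B_n(z^m)$ lives on $\{0,\dots,mn-1\}$ and gives mass $1/m$ to each residue class modulo $m$. Split its support according to the parity of $\lfloor x/m\rfloor$, and let $A$ be a part of mass at least $1/2$. Then $A$ and $A+m$ are disjoint. For $\theta\in\{\pm1\}^A$, put
$$R_\theta=\sum_{x\in A}\theta_xQ[x]z^x,\qquad D_\theta=U^{n-1}(1-z^m)R_\theta,\qquad \rho=108\,\varepsilon.$$

**Lemma 4.** For every $\theta$ there is $P_\theta\in\mathcal S_{n,k}$ with $|P_\theta-P_0-\rho D_\theta|\preceq\varepsilon P_0$.

*Proof.* The root of $b_j$ is $y_j=1-1/p_j\in[-3,-1]$, and $b_l(y_j)=(j-l)/(n+j)$. Therefore
$$|B_j(y_j)|\ge\frac{(j-1)!\,(n-j)!}{(2n)^{n-1}}\ge\frac{(n-1)!}{(4n)^{n-1}}\ge(4e)^{-n}.$$
Write $R_\theta=\sum_{r=0}^{m-1}z^rg_r(z^m)$, where $\deg g_r<n$ and $\|g_r\|_1\le1/m$. Lagrange interpolation of each $g_r$ at $y_1,\dots,y_n$ gives
$$R_\theta=\sum_jc_j\,B_j(z^m),\qquad\text{where}\quad c_j=\sum_{r=0}^{m-1}\frac{g_r(y_j)}{B_j(y_j)}z^r.$$
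Since $|g_r(y_j)|\le3^n/m$ and $12e<33$, we have $|c_j|\preceq33^nu$. Define
$$d_j=\rho(1-z^m)c_j,\qquad P_\theta=\prod_j(a_j+d_j).$$

By (7), $|d_j|\preceq\eta a_j$ with $\eta=4n\,33^n\rho$. Since $33^{2n}\le e^{7n}\le\varepsilon^{-7/8}$, we have $(n\eta)^2\lesssim\varepsilon^{9/8}\log^4(1/\varepsilon)$. Hence $(n\eta)^2\le\varepsilon$ when $\varepsilon_0$ is small. In particular $\eta\le1$. Also $d_j(1)=0$, so each $a_j+d_j$ is a distribution on $\{0,\dots,k-1\}$.

Now expand the product defining $P_\theta$. The term containing no $d_j$ is $P_0$. The terms containing one $d_j$ sum to
$$\rho\,U^{n-1}(1-z^m)\sum_jc_jB_j(z^m)=\rho D_\theta.$$
The remainder is bounded coefficientwise in absolute value by $((1+\eta)^n-1-n\eta)P_0\preceq(n\eta)^2P_0\preceq\varepsilon P_0$. $\blacksquare$

### 3.2 Proof of Theorem 2

**Every instance is close to $P_0$.** Let $K\sim\mathrm{Bin}(n,1/n)$, and let $V_l$ be the distribution $u^lB(z^m)$. We have $\mathbb E\,u^K=U^n$ and $\mathbb E[Ku^K]=uU^{n-1}$. Since $1+z^m=2b_n(z^m)$,
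$$P_0=\mathbb E\,V_K,\qquad |D_\theta|\preceq2uU^{n-1}B(z^m)=2\,\mathbb E[KV_K].$$
By Cauchy–Schwarz, $D_\theta[x]^2\le4P_0[x]\,\mathbb E\big[K^2V_K[x]\big]$. Hence $\sum_xD_\theta[x]^2/P_0[x]\le4\,\mathbb EK^2\le8$. The support of $P_0$ contains that of $P_\theta$, and Lemma 4 gives
$$\chi^2_\theta:=\sum_x\frac{(P_\theta[x]-P_0[x])^2}{P_0[x]}\le16\rho^2+2\varepsilon^2\le C\varepsilon^2.\tag{8}$$

**No hypothesis fits many instances.** The triangle inequality gives $\|Uf\|_1\ge(1-2/n)\|f\|_1$ for every $f$. Also $(1-2/n)^{n-1}\ge1/9$ for large $n$. Since $A$ and $A+m$ are disjoint,
$$\|D_\theta-D_{\theta'}\|_1\ge\frac29\sum_{x\in A}Q[x]\,(1-\theta_x\theta'_x).$$
Say that $H$ *fits* $\theta$ if $\|H-P_\theta\|_1\le2\varepsilon$. If $H$ fits both $\theta$ and $\theta'$, then Lemma 4 gives $\|D_\theta-D_{\theta'}\|_1\le6\varepsilon/\rho=1/18$. Since $A$ has mass at least $1/2$, this forces
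$$\sum_{x\in A}Q[x]\,\theta_x\theta'_x\ge\frac14.$$
For fixed $\theta'$ and uniformly random $\theta$, Hoeffding's inequality bounds the probability of this event by $\exp(-1/(32\|Q\|_2^2))$.

For $|\xi|\le\frac12$ we have $|b_j(e(\xi))|^2=1-4p_j(1-p_j)\sin^2\pi\xi\le e^{-3\xi^2}$. So Parseval gives
$$\|Q\|_2^2=\frac{\|B_n\|_2^2}m\le\frac1m\int_{\mathbb R}e^{-3(n-1)\xi^2}\,d\xi\lesssim\frac1{k\sqrt n}.$$
Thus there is an absolute constant $c'>0$ such that, for every fixed $H$,
$$\Pr_\theta(H\text{ fits }\theta)\le e^{-c'k\sqrt n}.\tag{9}$$

**Conclusion.** Suppose a possibly randomized learner uses $N$ samples. Run it on samples from $P_0$, call its output $H$, and draw $\theta$ uniformly and independently. Let $\Lambda$ be the likelihood ratio of $P_\theta^{\otimes N}$ to $P_0^{\otimes N}$ at the observed sample. By (8),
$$\mathbb E\Lambda^2=\mathbb E_\theta(1+\chi_\theta^2)^N\le e^{CN\varepsilon^2}.$$
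The learner's success probability on $P_\theta$, averaged over $\theta$, equals $\mathbb E[\Lambda\,\mathbf 1_{H\text{ fits }\theta}]$. By Cauchy–Schwarz and (9),
$$\frac49\le\big(\mathbb E[\Lambda\,\mathbf 1_{H\text{ fits }\theta}]\big)^2\le\exp\big(CN\varepsilon^2-c'k\sqrt n\big).$$
Since $n$ is large, $N\gtrsim k\sqrt n/\varepsilon^2$. $\blacksquare$

By Markov's inequality, the same bound holds up to a constant factor for learners whose expected error is at most $\varepsilon$. This is the formulation used in [DKS].
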